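\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Lb}{\mathbb{L}}
\newcommand{\Gs}{\mathcal{G}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Os}{\mathcal{O}}
\newcommand{\ga}{\mathfrak{g}}
\newcommand{\Gmh}{\widehat{\mathbb{G}}_m}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\tp}{\langle p^{\infty}\rangle}
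\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\id}{id}

\title[Analytic $p$-divisible groups in families]
{A short proof of the classification of analytic $p$-divisible groups in families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gerth's theorem that families of analytic $p$-divisible groups are classified by Hodge--Tate triples. The essential point is that a character of the torsion subgroup extends to the whole group. We construct the extension directly, as a limit of eigenfunctions for translation by torsion points, using the maximum principle and the Schwarz lemma on a polydisc. No Ext group or Picard group is computed. The proof works over all sousperfectoid and all rigid bases over $\Q_p$, so the hypothesis that the base is good can be dropped.
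\end{abstract}

\maketitle

\section{Introduction}
Fix a prime $p$. The generic fiber of a $p$-divisible group is a rigid analytic group, and its logarithm presents it as an \'etale cover of its Lie algebra. Fargues \cite{Far19} studied rigid groups of this shape over a non-archimedean field and classified them by linear algebra. Gerth \cite{Ger26} extended the classification to families, and built on it a Dieudonn\'e theory and a moduli description of local Shimura varieties. This note gives an elementary proof of the classification in families.

\subsection{Analytic $p$-divisible groups}
Let $S$ be an adic space over $\Q_p$ which is sousperfectoid, or is a rigid space over a non-archimedean field $(K,K^+)$. An analytic $p$-divisible group over $S$ is a smooth commutative $S$-group $\Gs$ which is topologically $p$-torsion and on which $[p]$ is finite \'etale and surjective. The basic example is the open unit disc $\Gmh=\G_m\tp$ around $1$ in $\G_m$. A Hodge--Tate triple $(\Lb,E,f)$ consists of a $\Z_p$-local system $\Lb$ on $S_v$, a vector bundle $E$ on $S_{\et}$, and an $\Os_{S_v}$-linear map
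\[ f\colon E\otimes_{\Os_S}\Os_{S_v}\longrightarrow \Lb(-1)\otimes_{\Z_p}\Os_{S_v}. \]

\begin{thm}[Theorem \ref{thm:main}]\label{intro:main}
There is an equivalence of categories $\Gs\mapsto (T_p\Gs,\Lie(\Gs),f_{\Gs})$ from analytic $p$-divisible groups over $S$ to Hodge--Tate triples over $S$, compatible with base change. The map $f_{\Gs}$ is part of a natural morphism of exact sequences of $v$-sheaves
\begin{equation}\label{eq:diagram}
\begin{tikzcd}[column sep=small]
0 \ar[r] & \Gs[p^\infty] \ar[r]\ar[d,equal] & \Gs \ar[r,"\log_{\Gs}"]\ar[d,"u_{\Gs}"] & \Lie(\Gs)\otimes\G_a \ar[r]\ar[d,"f_{\Gs}"] & 0\\
0 \ar[r] & T_p\Gs(-1)\otimes\mu_{p^\infty} \ar[r] & T_p\Gs(-1)\otimes\Gmh \ar[r,"\log"] & T_p\Gs(-1)\otimes\G_a \ar[r] & 0.
\end{tikzcd}
\end{equation}
\end{thm}

For $S=\Spa(K)$ this is \cite[Thm.~0.1]{Far19}. For good $S$, meaning that $\Os_{S_{\et}}$ is the pushforward of $\Os_{S_v}$, it is \cite[Thm.~1.1]{Ger26}. We keep the overall plan of \cite{Ger26}: one first constructs $u_{\Gs}$ and obtains $f_{\Gs}$ from it, and the inverse functor is the fiber product introduced by Fargues. The difficulty lies in the existence of $u_{\Gs}$, which amounts to the following statement.

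\begin{thm}[Theorem \ref{thm:weil}]\label{intro:weil}
The pairing $\Gs[p^\infty]\times T_p\Gs^\vee(1)\to\mu_{p^\infty}$ has exactly one extension to a pairing of $v$-sheaves $\Gs\times T_p\Gs^\vee(1)\to\Gmh$.
\end{thm}

Such pairings go back to Tate \cite[\S4]{Tat67} in the case of good reduction. For good $S$ the statement is \cite[Thm.~1.2]{Ger26}, where it is deduced from the vanishing of $\Ext^1(\G_a,\Gmh)$. That proof reduces to $H^1_{\et}(\A^1_S,\Gmh)$ by the Breen resolution. It then uses results of Heuer on the sheaf $\G_m/\Gmh$, on spreading out line bundles, and on the \v{C}ech cohomology of $\G_m$ on the relative affine line. The version over $v$-stacks in \cite[\S4.2]{GvHH25} relies on Gerth's work. The related Ext groups between $\G_a$ and $\Q_p$ were computed by Le Bras \cite{LB18} and Ansch\"utz--Le Bras \cite{ALB21}, also by means of Breen--Deligne resolutions.

We construct the extension of a character $\chi\colon\Gs[p^\infty]\to\mu_{p^\infty}$ by hand. Locally on $S$, the group $\Gs$ is the union of subgroups $U_n$, each a $\Gs[p^n]$-torsor over a polydisc. There are three steps.
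\begin{enumerate}
\item Averaging over $\Gs[p^n]$ gives a function $s$ on $U_n$ with $s(x+t)=\chi(t)s(x)$ for $t\in\Gs[p^n]$. It may have zeros.
\item Translate $s$ so that $|s|$ is nearly maximal at the origin, and scale it to have value $1$ there. The Schwarz lemma, applied to $s^{p^n}$, then gives $|s|=1$ on $U_{n-1}$.
\item By the Schwarz lemma again, these functions converge as $n\to\infty$. By Liouville's theorem, the limit is a homomorphism.
\end{enumerate}
The first step is Lagrange's resolvent. The convergence in the third is the familiar argument for trivializing a line bundle on an increasing union of balls; compare \cite[Lemma 6.15]{Heu22}, as used in \cite[Lemma 3.11]{Ger26}. The simplification comes from the second step, in which the group law takes the place of all information about line bundles. We have not found it used for this purpose elsewhere.

\subsection{Limitations and generalizations}
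We use two outside inputs: basic facts on diamonds from \cite{Sch17}, and the logarithm of Heuer--Xu \cite{HX24}, which is needed even to state Theorem \ref{intro:main}. Both are recalled in Section \ref{sec:prelim}, and both are also inputs to \cite{Ger26}. We pass from $v$-sheaves back to adic spaces only for objects \'etale over a vector bundle. This is why $S$ need not be good; it may even be non-reduced. We do not revisit the applications of the two theorems in \cite{Ger26}.

\subsection{Plan of the paper}
Section \ref{sec:prelim} collects the background. Section \ref{sec:groups} proves Theorem \ref{intro:weil} and then deduces Theorem \ref{intro:main}.

\subsection*{Notations}
\begin{itemize}
\item All adic spaces are over $\Q_p$ and are sousperfectoid or rigid as above. Both classes are stable under smooth maps.
\item We write $X^{\diamondsuit}$ for the functor of points of $X$ on perfectoid spaces, and drop the symbol when no confusion can arise. Exact sequences and $\underline{\Hom}$ are taken in abelian $v$-sheaves. We write $\Z_p$ also for the sheaf $\underline{\Z_p}$, and tensor products with local systems are over this sheaf.
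\item A \emph{function} on $X$ is a section of $\Os$ on $X^{\diamondsuit}$. Absolute values are taken at rank one points, with $|p|=p^{-1}$. Since perfectoid rings are uniform, a function is zero if it vanishes at all such points. It is a unit if it vanishes at none.
\item For a vector bundle $E$ on $S_{\et}$, we denote its total space by $E\otimes\G_a$. It represents $E\otimes_{\Os_S}\Os_{S_v}$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}
\subsection{\'Etale maps and diamonds}
We use the following facts from \cite{Sch17}.
\begin{itemize}
\item[(D1)] For an adic space $Y$, we have $|Y|=|Y^{\diamondsuit}|$. The functor $X\mapsto X^{\diamondsuit}$ is an equivalence $Y_{\et}\cong Y^{\diamondsuit}_{\et}$ which identifies the finite \'etale objects (Lemma 15.6).
\item[(D2)] For a map of $v$-sheaves, being separated and \'etale, or finite \'etale, can be checked $v$-locally on the target (Prop.~10.11).
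\item[(D3)] Every perfectoid space has a $v$-cover by strictly totally disconnected spaces. These are affinoid, and all their \'etale covers split (\S7).
\end{itemize}

\begin{lemma}\label{lem:etale}
\leavevmode
\begin{enumerate}
\item A torsor over $Y^{\diamondsuit}$ under a $v$-locally constant sheaf of groups is the diamond of an \'etale $Y$-space. This space is finite \'etale if the groups are finite.
\item Let $X\to Y$ and $X'\to Y'$ be \'etale, and let $a\colon Y\to Y'$ be a morphism of adic spaces. Every map $X^{\diamondsuit}\to X'^{\diamondsuit}$ over $a^{\diamondsuit}$ comes from a unique morphism $X\to X'$ over $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the torsor is $v$-locally a disjoint union of copies of the base, so (D2) and (D1) apply. For (2), apply (D1) to the objects $X$ and $X'\times_{Y'}Y$ of $Y_{\et}$.
\end{proof}

\subsection{Functions on polydiscs}
Let $S=\Spa(R,R^+)$ be affinoid perfectoid over $\C_p$. Let $\B\subseteq\A^d_S$ be the closed unit polydisc, with coordinates $T=(T_1,\dots,T_d)$. For $F=\sum a_iT^i\in R\langle T\rangle$ and a rank one point $z\in S$, put
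\[ \|F\|_z=\max_i|a_i(z)|. \]
Since $a_i\to0$, this is a continuous function of $z$ on the Berkovich spectrum of $R$. The algebra $R\langle T\rangle$ is complete for the norm $\sup_z\|F\|_z$.

\begin{lemma}\label{lem:disc}
\leavevmode
\begin{enumerate}
\item The ring of functions on $\B$ is $R\langle T\rangle$.
\item \textup{(Maximum principle)} On the fiber of $\B$ over $z$ we have $|F|\le\|F\|_z$, with equality at some point $\tau\in\Os_{\C_p}^d$.
\item \textup{(Schwarz)} On the fiber of $p^k\B$ over $z$ we have $|F-F(0)|\le p^{-k}\|F\|_z$, for all $k\ge0$.
\item \textup{(Liouville)} A bounded function on $\A^d_S$ is an element of $R$. An additive function on $\A^d_S$ is a linear form over $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A function on $\B$ is determined by its pullback to the perfectoid $v$-cover with ring $R\langle T^{1/p^\infty}\rangle$. The pullback is invariant under the automorphisms $T_j^{1/p^n}\mapsto\zeta_{p^n}T_j^{1/p^n}$, where $(\zeta_{p^n})_n$ is a compatible system of primitive roots of unity. Hence only integral exponents occur in it.

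(2) The inequality is clear. If $\|F\|_z\ne0$, divide $F$ by a coefficient of maximal absolute value at $z$, and reduce. We obtain a nonzero polynomial over a field containing $\overline{\mathbb{F}}_p$. It is nonzero at some point of $\overline{\mathbb{F}}_p^{\,d}$, and we take $\tau$ to be a lift of that point.

(3) Each nonconstant monomial has absolute value at most $p^{-k}$ on $p^k\B$.

(4) Applying (1) to the polydiscs $p^{-k}\B$, we see that the function is an entire series $F=\sum a_iT^i$. If $|F|\le c$, then (2) gives $|a_i(z)|\le c\,p^{-k|i|}$ for all $k$ and $z$, so $a_i=0$ for $i\neq0$. If $F$ is additive, then $F(2T)=2F(T)$, so $a_i=0$ for $|i|\ne1$.
\end{proof}

\subsection{Smooth commutative adic groups}
For an abelian $v$-sheaf $\mathcal{F}$, let $\mathcal{F}\tp$ be the image of the map $\underline{\Hom}(\Z_p,\mathcal{F})\to\mathcal{F}$ given by evaluation at $1$, as in \cite[\S2]{Heu24}. This subsheaf is functorial in $\mathcal{F}$. We call $\mathcal{F}$ \emph{topologically $p$-torsion} if $\mathcal{F}=\mathcal{F}\tp$. Every sheaf of $\Z_p$-modules has this property.

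We quote the logarithm for the class of bases considered in \cite[\S2.4]{Ger26}, which is also ours.

\begin{proposition}[{\cite[\S3.2, in particular Prop.~3.2.4]{HX24}}]\label{prop:log}
Let $\Gs$ be a smooth commutative $S$-group which is topologically $p$-torsion, and put $\ga=\Lie(\Gs)\otimes\G_a$. There is a homomorphism of $S$-groups $\log_{\Gs}\colon\Gs\to\ga$ with the following properties.
\begin{enumerate}
\item It is the identity if $\Gs$ is a vector bundle. For any homomorphism $\varphi\colon\Gs\to\Gs'$ of such groups, $\log_{\Gs'}\circ\varphi=\Lie(\varphi)\circ\log_{\Gs}$.
\item Locally on $S$, there are a basis of $\Lie(\Gs)$ and an open subgroup $U\subseteq\Gs$ which $\log_{\Gs}$ maps isomorphically onto the closed unit polydisc in $\ga=\A^d_S$.
\item If $[p]$ is \'etale and surjective, then $\log_{\Gs}$ is \'etale and surjective with kernel $\Gs[p^\infty]$.
\end{enumerate}
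\end{proposition}

\begin{example}
The sheaf $\G_m\tp$ is the open unit disc $\Gmh$. It is a sheaf of $\Z_p$-modules by the binomial series. The usual logarithm is $\Z_p$-linear and gives an exact sequence $0\to\mu_{p^\infty}\to\Gmh\to\G_a\to0$.
\end{example}

\section{Analytic $p$-divisible groups}\label{sec:groups}
\subsection{Definitions}
\begin{definition}
An \emph{analytic $p$-divisible group} over $S$ is a smooth commutative $S$-group $\Gs$ such that $\Gs=\Gs\tp$ and $[p]\colon\Gs\to\Gs$ is finite \'etale and surjective. Morphisms are homomorphisms of adic groups over $S$.
\end{definition}

The Tate module $T_p\Gs=\varprojlim_n\Gs[p^n]$ is a $\Z_p$-local system on $S_v$, and we have canonical identifications
\begin{equation}\label{eq:torsion}
\Gs[p^\infty]=T_p\Gs\otimes\Q_p/\Z_p=T_p\Gs(-1)\otimes\mu_{p^\infty}.
\end{equation}

\begin{definition}
Hodge--Tate triples are as in the introduction. A \emph{morphism} $(\Lb,E,f)\to(\Lb',E',f')$ is a pair consisting of a map $b\colon\Lb\to\Lb'$ of local systems and a map $a\colon E\to E'$ of vector bundles on $S_{\et}$, such that $f'\circ(a\otimes\id)=(b(-1)\otimes\id)\circ f$.
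\end{definition}

\subsection{Analytic Weil pairings}
By \eqref{eq:torsion} we have $T_p\Gs^\vee(1)=\underline{\Hom}(\Gs[p^\infty],\mu_{p^\infty})$, and evaluation defines the Weil pairing.

\begin{thm}\label{thm:weil}
Let $\Gs$ be an analytic $p$-divisible group over $S$, and let $\Lambda$ be a $\Z_p$-local system on $S_v$. Then restriction is an isomorphism of $v$-sheaves
\[ \underline{\Hom}(\Gs,\Lambda\otimes\Gmh)\xrightarrow{\ \sim\ }\underline{\Hom}(\Gs[p^\infty],\Lambda\otimes\mu_{p^\infty}). \]
In particular, $\underline{\Hom}(\Gs,\Gmh)=T_p\Gs^\vee(1)$, so the Weil pairing extends uniquely to a pairing $\Gs\times T_p\Gs^\vee(1)\to\Gmh$.
\end{thm}

We first set up the proof. The statement is $v$-local, so by (D3) it suffices to prove bijectivity on global sections in the following situation. The base $S=\Spa(R,R^+)$ is strictly totally disconnected and lies over $\C_p$, the local systems $\Lambda$ and $T_p\Gs$ are trivial, and there is a subgroup $U\cong\B$ as in Proposition \ref{prop:log}(2). Treating the coordinates one at a time, we may take $\Lambda=\Z_p$. The groups $\Gs[p^n]$ are now constant, and we denote the corresponding finite groups of sections by $\Gamma_n\subseteq\Gs(S)$.

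Consider the open subgroups $U_n=[p^n]^{-1}(U)$ and the homomorphisms
\[ \lambda_n=\log_{\Gs}\circ[p^n]\colon U_n\longrightarrow\B. \]
They have the following properties.
\begin{itemize}
\item The map $\lambda_n$ is a finite \'etale $\Gamma_n$-torsor. By Lemma \ref{lem:disc}(1), every $\Gamma_n$-invariant function on $U_n$ is therefore of the form $F\circ\lambda_n$ for a unique $F\in R\langle T\rangle$.
\item For $m\le n$ we have $U_m\subseteq U_n$ and $\lambda_n(U_m)\subseteq p^{n-m}\B$.
\item The $U_n$ cover $\Gs$. Indeed, a geometric point $x$ satisfies $\log_{\Gs}(p^kx)\in\B$ for large $k$. Then $p^kx\in U+\Gs[p^\infty]$, so $p^nx\in U$ for large $n$.
\end{itemize}

Fix a homomorphism $\chi\colon\Gs[p^\infty]\to\mu_{p^\infty}$. We call a function $s$ on $U_n$ an \emph{eigenfunction} if
\[ s(x+t)=\chi(t)s(x)\qquad\text{for all }t\in\Gamma_n. \]
We call it \emph{normalized} if moreover $s(0)=1$ and $|s|=1$ everywhere on $U_n$. The heart of the proof is the following lemma.

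\begin{lemma}\label{lem:key}
For every $n\ge1$ there is a normalized eigenfunction on $U_{n-1}$.
\end{lemma}
\begin{proof}
The space $U_n$ is affinoid, with ring $A$ finite \'etale over $R\langle T\rangle$. Its fiber over $0\in\B$ is $\Gs[p^n]$, so $A/(T_1,\dots,T_d)=\prod_{\Gamma_n}R$. We can thus choose $h\in A$ with $h(0)=1$ and $h(t)=0$ for all nonzero $t\in\Gamma_n$. Then
\[ s(x)=\sum_{t\in\Gamma_n}\chi(t)^{-1}h(x+t) \]
is an eigenfunction on $U_n$ with $s(0)=1$. Its $p^n$-th power is $\Gamma_n$-invariant, so $s^{p^n}=F\circ\lambda_n$ with $F\in R\langle T\rangle$ and $F(0)=1$. In particular, $\|F\|_z\ge1$ for all $z$.

For $\tau\in\Os_{\C_p}^d$, consider the open subset
\[ W_\tau=\bigl\{z : \|F\|_z<p\,|F(\tau)(z)|\bigr\} \]
of the Berkovich spectrum of $R$. By the maximum principle, the $W_\tau$ cover it. Their preimages under the continuous map sending a point of $S$ to its rank one generalization form an open cover of $S$, and this cover splits by (D3). We may construct the eigenfunction separately on finitely many disjoint open and closed pieces of $S$. So we may assume that one $W_\tau$ contains every $z$.

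The finite \'etale cover $\lambda_n^{-1}(\tau)\to S$ also splits, so $\tau=\lambda_n(y)$ for some $y\in U_n(S)$. The element $s(y)\in R$ is a unit, because $s(y)^{p^n}=F(\tau)$ vanishes nowhere. Put
\[ s'(x)=\frac{s(x+y)}{s(y)}. \]
Since $\Gs$ is commutative, $s'$ is again an eigenfunction on $U_n$, and $s'(0)=1$. We have $(s')^{p^n}=F'\circ\lambda_n$, where $F'(T)=F(T+\tau)/F(\tau)$. Translation by $\tau$ preserves $\|\cdot\|_z$, so $\|F'\|_z<p$ for all $z$. Since $F'(0)=1$ and $\lambda_n(U_{n-1})\subseteq p\B$, the Schwarz lemma gives
\[ \bigl|(s')^{p^n}-1\bigr|<1\qquad\text{on }U_{n-1}. \]
Hence $|s'|=1$ on $U_{n-1}$, and the restriction of $s'$ is the required function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weil}]
A homomorphism $\Gs\to\Gmh$ which is trivial on $\Gs[p^\infty]$ descends to a bounded function on $\ga=\A^d_S$. By Liouville's theorem it is constant, hence trivial. This proves injectivity, and it remains to extend $\chi$.

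Using Lemma \ref{lem:key}, choose a normalized eigenfunction $s_n$ on each $U_n$. The function $s_{n+1}/s_n$ on $U_n$ is $\Gamma_n$-invariant, has absolute value $1$, and equals $1$ at the origin. By the maximum principle and the Schwarz lemma,
\[ |s_{n+1}-s_n|=\Bigl|\frac{s_{n+1}}{s_n}-1\Bigr|\le p^{m-n}\qquad\text{on }U_m,\quad m\le n. \]
For fixed $m$, the $\Gamma_m$-invariant functions $s_n/s_m$ on $U_m$ thus form a Cauchy sequence in $R\langle T\rangle$. So the $s_n$ converge uniformly on $U_m$ to a normalized eigenfunction. These limits glue to a function $e$ on $\Gs$ with
\[ |e|=1,\qquad e(0)=1,\qquad e(x+t)=\chi(t)e(x)\quad\text{for }t\in\Gs[p^\infty]. \]
In particular, $e$ extends $\chi$. The function
\[ (x,y)\longmapsto\frac{e(x+y)}{e(x)e(y)} \]
on $\Gs\times_S\Gs$ is invariant under $\Gs[p^\infty]\times\Gs[p^\infty]$ and has absolute value $1$. It descends to a bounded function on $\A_S^{2d}$, so it equals its value at the origin, which is $1$. Thus $e\colon\Gs\to\G_m$ is a homomorphism. It maps $\Gs=\Gs\tp$ into $\G_m\tp=\Gmh$.
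\end{proof}

\subsection{Analytic $p$-divisible groups and Hodge--Tate triples}
We return to a general base $S$.

\begin{thm}\label{thm:main}
Let $S$ be a sousperfectoid space or a rigid space over $\Q_p$, in the sense of the introduction.
\begin{enumerate}
\item For every analytic $p$-divisible group $\Gs$ over $S$, there are unique homomorphisms $u_{\Gs}$ and $f_{\Gs}$ making \eqref{eq:diagram} commute. The map $f_{\Gs}$ is $\Os_{S_v}$-linear, and $\Psi(\Gs)=(T_p\Gs,\Lie(\Gs),f_{\Gs})$ is functorial in $\Gs$.
\item For every Hodge--Tate triple $(\Lb,E,f)$ over $S$, the $v$-sheaf
\[ \Phi(\Lb,E,f)=(E\otimes\G_a)\times_{f,\ \Lb(-1)\otimes\G_a,\ \log}\bigl(\Lb(-1)\otimes\Gmh\bigr) \]
is represented by an analytic $p$-divisible group, functorially in the triple.
\item The functors $\Psi$ and $\Phi$ are quasi-inverse equivalences. They commute with base change along any morphism $S'\to S$ of such spaces.
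\end{enumerate}
\end{thm}

\begin{proof}
(1) Apply Theorem \ref{thm:weil} with $\Lambda=T_p\Gs(-1)$. The identification \eqref{eq:torsion} extends uniquely to a homomorphism $u_{\Gs}$, and $f_{\Gs}$ is the induced map on quotients. Linearity can be checked $v$-locally. There $f_{\Gs}$ is a tuple of additive functions on $\A^d_S$, and these are linear by Lemma \ref{lem:disc}(4).

Let $\varphi\colon\Gs\to\Gs'$ be a homomorphism. Then
\begin{equation}\label{eq:natural}
u_{\Gs'}\circ\varphi=(T_p\varphi(-1)\otimes\id)\circ u_{\Gs}
\end{equation}
by Theorem \ref{thm:weil}, since the two sides agree on $\Gs[p^\infty]$. Passing to quotients and using Proposition \ref{prop:log}(1), we find that $(T_p\varphi,\Lie(\varphi))$ is a morphism of triples.

(2) Put $\Hs=\Phi(\Lb,E,f)$. The first projection $\pi$ fits into an exact sequence
\begin{equation}\label{eq:H}
0\longrightarrow\Lb\otimes\Q_p/\Z_p\longrightarrow\Hs\xrightarrow{\ \pi\ }E\otimes\G_a\longrightarrow0.
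\end{equation}
By Lemma \ref{lem:etale}(1), $\Hs$ is represented by an adic space \'etale over $E\otimes\G_a$, and hence smooth over $S$. Its addition, inverse and zero section lie over those of $E\otimes\G_a$. By Lemma \ref{lem:etale}(2), they come from morphisms of adic spaces which satisfy the axioms of a commutative group. As $\pi$ is an \'etale homomorphism, it identifies $\Lie(\Hs)$ with $E$.

The sheaf $\Hs$ is a fiber product of $\Z_p$-modules, so it is topologically $p$-torsion. By \eqref{eq:H} we have $T_p\Hs=\Lb$, and $[p]$ is a surjection of $v$-sheaves with kernel isomorphic to $\Lb/p\Lb$. The morphism $[p]$ is \'etale, since it covers an automorphism of $E\otimes\G_a$. It is then finite \'etale and surjective by Lemma \ref{lem:etale}(1) and (D1). Thus $\Hs$ is analytic $p$-divisible. Proposition \ref{prop:log}(1), applied to $\pi$, shows that $\log_{\Hs}=\pi$.

A morphism of triples $(b,a)$ induces a homomorphism of $v$-sheaves lying over $a\colon E\otimes\G_a\to E'\otimes\G_a$. By Lemma \ref{lem:etale}(2), it comes from a unique homomorphism of adic groups $\Phi(b,a)$ over $a$. We have $T_p\Phi(b,a)=b$ and $\Lie(\Phi(b,a))=a$.

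(3) For $\Hs=\Phi(\Lb,E,f)$, the second projection $\Hs\to\Lb(-1)\otimes\Gmh$ extends \eqref{eq:torsion}. It is therefore $u_{\Hs}$, and $f_{\Hs}=f$. Together with the last sentence of the proof of (2), this gives $\Psi\Phi\cong\id$.

Conversely, the left vertical map of \eqref{eq:diagram} is an isomorphism, so the right square is cartesian. Hence $(\log_{\Gs},u_{\Gs})$ is an isomorphism of $v$-sheaves $\Gs\to\Phi\Psi(\Gs)$ over $\ga$. Both sides are \'etale over $\ga$, so by Lemma \ref{lem:etale}(2) it is an isomorphism of adic groups. For $\varphi\colon\Gs\to\Gs'$, the maps $\varphi$ and $\Phi\Psi(\varphi)$ both lie over $\Lie(\varphi)$, and they agree on $v$-sheaves by \eqref{eq:natural}. By the same lemma they agree. Thus $\Phi\Psi\cong\id$.

Finally, the fiber product defining $\Phi$ commutes with base change as a $v$-sheaf over $E\otimes\G_a$, and hence as an adic group by Lemma \ref{lem:etale}(2). The same then holds for the quasi-inverse $\Psi$.
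\end{proof}

\begin{remark}
If $S$ is good, maps of vector bundles on $S_{\et}$ are the same as maps of the associated $v$-bundles, and Theorem \ref{thm:main} is exactly \cite[Thm.~3.13]{Ger26}. For general $S$, it matters that $a$ is taken on $S_{\et}$. For example, over $K[\varepsilon]/(\varepsilon^2)$ the triple of $\Gmh$ has the endomorphisms $(b,\,b+c\varepsilon)$ with $b\in\Z_p$ and $c\in K$. They correspond to the endomorphisms $x\mapsto x^b(1+c\varepsilon\log x)$ of $\Gmh$, and the diamond does not see $c$.
\end{remark}

\end{document}
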